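# Parity Symmetry Breaking in a Superfluid Ring with an Arbitrary Barrier and Finite Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross–Pitaevskii ground states of a ring condensate with a barrier of any shape. At half a flux quantum, parity is unbroken exactly when one linear operator is nonnegative. This holds in up to three dimensions and at any repulsion, and the transition is never of first order. In one dimension, or with a mirror plane, the broken phase has exactly two ground states and the quartic Landau coefficient is always positive. For a square barrier the critical height is unique and the cusp of the chemical potential has exponent $2/3$. We then treat a thin three-dimensional rotating ring, including the Coriolis force. The critical point survives, but close to it the two coexisting states both contain a vortex and have the same winding numbers.

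***Introduction.*** A rotating barrier switches a ring condensate between quantized circulations, and the switching can be hysteretic [1]. Zhang, Piazza, Li and Smerzi [2] analyzed a one-dimensional ring with a square barrier by means of elliptic functions. At $\Omega_c=\hbar/2mR^2$ they found two degenerate ground states below a critical height and one above it. At that height the hysteresis closes and the chemical potential has a cusp. They stated that this does not depend on the form of the barrier.

Related results rest on solvable potentials, few-mode approximations or numerics. They cover delta barriers [3,4], sinusoidal potentials [5], two-mode models [6,7] and smooth weak links [8]. In superconducting rings, Berger and Rubinstein found the analogous state with a node [9]. They also predicted, from the linearized theory, a vortex that crosses a loop of finite width [10]; see also [11]. We know of no proof of the scenario for a general barrier, or for a rotating ring of finite width.

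Here we give such proofs. Theorems 1–3 establish the transition, the hysteresis and the critical laws without solving the equation. Theorem 5 treats true rotation in three dimensions, where the parity symmetry is absent.

The convex relaxation we use is that of Seiringer [12]. The argument for real local minima parallels a principle of low-rank optimization [13]. Linear multiplicity results of the type of Lemma 2 are due to Helffer, Hoffmann-Ostenhof and coworkers [14]. The critical exponents are those of Landau theory; what we prove is that Landau theory applies with nonvanishing quartic term.

***The model.*** We measure lengths in units of $R$, energies in $\hbar^2/2mR^2$, and $\Omega$ in $\hbar/mR^2$. The ring $\mathcal T$ is the unit circle, a straight channel of period $2\pi$, or a solid of revolution that does not touch its axis. The azimuth is $x$. The transverse coordinate $y$ ranges over a bounded, smooth, connected cross-section $\Sigma$ of dimension at most two, with hard walls.

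We write the condensate as $e^{ix/2}\psi$, with $\psi(x+2\pi,y)=-\psi(x,y)$, and put $\omega=\Omega-\frac12$. By periodicity we take $|\omega|\le\frac12$. The energy is

$$E[\psi]=\langle\psi,H\psi\rangle+\frac g2\int|\psi|^4,\qquad H=-(\nabla-i\omega\nabla x)^2+V,\qquad \int|\psi|^2=1. \tag{1}$$

Here $g>0$, and $V$ is any bounded real potential, including the transverse trap. On the circle this is the model of [2]. In the channel it describes a moving barrier exactly. In the solid of revolution it describes a flux through the hole, that is, rotation without the Coriolis force, which we restore later.

Parity is the map $\psi\to\bar\psi$, $\omega\to-\omega$. It exchanges the winding numbers $\ell$ and $1-\ell$. We identify states that differ by a constant phase. The order parameter is

$$J=\int\nabla x\cdot\operatorname{Im}(\bar\psi\nabla\psi),$$

which on the circle is the angular momentum per atom minus $\frac12$.

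A stationary state solves $h\psi=0$, where $h=H+g|\psi|^2-\mu$. Its second variation is

$$\mathcal Q(\delta)=\langle\delta,h\delta\rangle+2g\int(\operatorname{Re}\bar\psi\delta)^2 .$$

We call $\psi$ nondegenerate if $\mathcal Q(\delta)>0$ for all nonzero $\delta\perp\psi$. Such a state is a strict local minimum. By the implicit function theorem it continues analytically, and locally uniquely, in the parameters.

A zero mode of $h$ that vanishes on an open set vanishes identically (unique continuation). This gives a fact that we use repeatedly.

**(I)** If $u,v$ are independent real zero modes at $\omega=0$, then $u^2,uv,v^2$ are linearly independent.

Indeed, a vanishing quadratic form in $u,v$ factorizes over $\mathbb C$ into two nonzero zero modes. One of them would vanish on an open set.

We extend the energy to density matrices $\gamma\ge0$ of unit trace and density $\rho$ by $\mathcal E[\gamma]=\operatorname{tr}H\gamma+\frac g2\int\rho^2$. Suppose that $h\gamma=0$ with $h=H+g\rho-\mu$, as is the case for a stationary pure state. Expanding the square gives, for every normalized $\psi$,

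$$E[\psi]-\mathcal E[\gamma]=\langle\psi,h\psi\rangle+\frac g2\int(|\psi|^2-\rho)^2. \tag{2}$$

**Lemma 1** (cf. [12]). *$\mathcal E$ has a minimizer $\gamma$ of finite rank, with $h\ge0$ and $h\gamma=0$. Its density is unique and bounded. At $\omega=0$ it can be chosen real.*

*Proof.* Since $H$ has compact resolvent, a minimizing sequence has a subsequence converging in trace norm, and $\mathcal E$ is lower semicontinuous. Varying the minimizer towards $|u\rangle\langle u|$ gives $\langle u,(H+g\rho)u\rangle\ge\operatorname{tr}(H+g\rho)\gamma=:\mu$. Hence $h\ge0$ and $h\gamma=0$.

As $\sqrt\rho\in H^1\subset L^6$, the kernel of $h$ is finite-dimensional and consists of bounded functions. Strict convexity in $\rho$ makes the density unique. At $\omega=0$, average $\gamma$ with its complex conjugate. ∎

***Continuous phase transition.*** Set $\omega=0$ and let $\varphi$ minimize $E$ among real functions. We call the system *symmetric* if $h_\varphi=H+g\varphi^2-\mu\ge0$, and *broken* otherwise.

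**Theorem 1.** *For every $\mathcal T$, $V$ and $g$:*

*(a) In the symmetric phase $\varphi$ is the only ground state. In the broken phase no local minimum is real, so ground states come in conjugate pairs.*

*(b) If $(V_n,g_n,\omega_n)$ tends to a symmetric point, with $V_n$ converging uniformly, then all corresponding ground states tend to $\varphi$. The symmetric phase is closed, and $\dim\ker h_\varphi\ge2$ on its boundary. In particular the transition is never of first order.*

*(c) Let $V=U(y)+\lambda V_1$, where $V_1>0$ almost everywhere in a sector $|x|<d<\pi$ and $V_1=0$ outside it. Then the system is broken for small $\lambda$ and symmetric for large $\lambda$.*

*Proof.* (a) If $h_\varphi\ge0$, Eq. (2) shows that $\varphi$ is a ground state. It also shows that any other ground state has $h_\varphi\psi=0$ and $|\psi|=|\varphi|$. On a ball where $\varphi\ne0$, the ratio $q=\psi/\varphi$ obeys $\nabla\cdot(\varphi^2\nabla q)=0$ and $|q|=1$. Hence

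$$0=\nabla\cdot(\varphi^2\nabla|q|^2)=2\varphi^2|\nabla q|^2.$$

So $q$ is constant on the ball, and everywhere by unique continuation.

At a real local minimum, $0\le\mathcal Q(iv)=\langle v,hv\rangle$ for all real $v$. That state therefore has $h\ge0$ and is the unique ground state. It must then equal $\varphi$.

(b) Ground states are bounded in $H^1$, and their limit points are ground states. With (a), this gives both convergence and closedness. If $\ker h_\varphi$ is one-dimensional, then $\varphi$ is nondegenerate. For nearby $(V,g)$ the ground state is then unique, hence real, so the point is interior.

(c) At $\lambda=0$ a unique ground state would have a density independent of $x$. A real antiperiodic function vanishes somewhere on every loop, so this is impossible. The broken phase is open, which settles small $\lambda$.

Suppose that the operator $h$ of Lemma 1 has two orthonormal zero modes along a sequence $\lambda\to\infty$. A trial state outside the sector bounds $\mathcal E[\gamma]$. It therefore bounds $\mu$ and the $H^1$ norms of $\sqrt\rho$ and of both modes. Along a subsequence these functions converge in $L^4$, and the limiting modes vanish in the sector.

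The limits are two orthonormal zero modes of a nonnegative Dirichlet Schrödinger operator on the connected remainder of the ring. This contradicts the simplicity of its lowest eigenvalue. So for large $\lambda$ the minimizer $\gamma$ is a real pure state, which by (2) is the ground state. ∎

Part (c) proves the shape independence asserted in [2] for every single barrier. Some such hypothesis is necessary. On the circle, a potential of period $\pi$ is broken at every height. Otherwise $\varphi^2$ would have period $\pi$ and two zeros, whereas a lowest antiperiodic eigenfunction has exactly one.

***Discontinuous phase transition and hysteresis.*** In this section we assume:

**(H)** Either $\mathcal T$ is the circle and $V$ is arbitrary, or $V(-x,y)=V(x,y)$.

**Lemma 2.** *Under (H), the lowest eigenvalue of $H$ is simple for $0<|\omega|\le\frac12$ and at most double at $\omega=0$. If it is double, let $u,v$ be any real basis of the eigenspace. Then $u+iv$ has no interior zero, its phase changes by $\pm\pi$ around the ring, and its $J$ is nonzero.*

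The proof is in Appendix A.

**Theorem 2.** *Assume (H).*

*(a) For $0<|\omega|\le\frac12$ the ground state is unique and nondegenerate.*

*(b) In the broken phase there are exactly two ground states at $\omega=0$. They are nondegenerate, have $\ell=0$ and $\ell=1$, and have opposite nonzero $J$. Each continues across $\omega=0$ as a metastable state.*

*(c) In the symmetric phase the ground state is continuous in $\omega$. It is analytic at $\omega=0$ unless $\dim\ker h_\varphi=2$.*

*Proof.* The density of Lemma 1 is unique, so it inherits any mirror symmetry of $V$. Lemma 2 therefore applies to $h$.

(a) The minimizer $\gamma$ is pure, and by (2) it is the only ground state. For nonzero $\delta\perp\psi$ we have $\mathcal Q(\delta)\ge\langle\delta,h\delta\rangle>0$.

(b) A real $\gamma$ of rank one would be a real ground state. So $\gamma=|u\rangle\langle u|+|v\rangle\langle v|$ with $u,v$ real and independent. The function $\psi=u+iv$ lies in $\ker h$ and has density $\rho$, so it is a ground state by (2).

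Every element of $\ker h$ has the form $u'+iv'$ with $(u',v')^T=O(u,v)^T$ for a real matrix $O$. By (2) it is a ground state exactly when $u'^2+v'^2=u^2+v^2$. By (I) this means $O^TO=1$, which leaves $\psi$ and $\bar\psi$ up to a phase.

Similarly, $\mathcal Q(\delta)=0$ requires $\delta=u'+iv'\in\ker h$ and $uu'+vv'=0$. By (I), $O$ is antisymmetric, so $\delta\propto i\psi$. Both states are thus nondegenerate and continue in $\omega$. Their energies cross with slopes $-2J\neq0$ of opposite sign. The winding numbers follow from Lemma 2.

(c) Combine (a), Theorem 1(b) and Lemma 2. ∎

The ground-state branch is therefore hysteretic exactly in the broken phase.

***Critical point and cusp.*** A *critical point* is a symmetric point where $\ker h_\varphi$ has a real orthonormal basis $\varphi,\chi$ with

$$P=\int\nabla x\cdot(\varphi\nabla\chi-\chi\nabla\varphi)>0 .$$

Under (H), every boundary point of the symmetric phase is critical, by Lemma 2. Write $V=V_c+\tau V_1$ and $h=h_\varphi$. For real $w$ put $\sigma=\chi^2+2\varphi w$, and define

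$$B=\min_{w:\ \int\sigma=0}\Big\{\langle w,hw\rangle+\frac g2\int\sigma^2\Big\}. \tag{3}$$

The problem is strictly convex and coercive. For its minimizer set $A=\int V_1\sigma$ and $\mu_2=g\int\varphi^2\sigma$. The Euler–Lagrange equation reads

$$hw+g\sigma\varphi=\mu_2\varphi. \tag{4}$$

**Theorem 3.** *At every critical point $B>0$, so none is tricritical. The nearby stationary states are parametrized by $t=\operatorname{Im}\langle\chi,\psi\rangle$, with $J\simeq Pt$ and*

$$P\omega=A\tau t+2Bt^3+O\big(|t|(t^2+|\tau|)^2\big). \tag{5}$$

*At $\tau=0$,*

$$J\simeq P\Big(\frac{P\omega}{2B}\Big)^{1/3},\qquad \mu-\mu_c=\mu_2\Big|\frac{P\omega}{2B}\Big|^{2/3}+O(|\omega|^{4/3}). \tag{6}$$

*If $A>0$, the system is symmetric for small $\tau>0$ and broken for small $\tau<0$. In the latter case the spontaneous current and the half-width of the hysteresis loop are*

$$J\simeq\pm P\sqrt{\frac{A|\tau|}{2B}},\qquad \omega_s\simeq\frac{2(A|\tau|)^{3/2}}{3P\sqrt{6B}}. \tag{7}$$

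*Proof.* If $B=0$, then $w\in\ker h$ and $\chi^2+2\varphi w=0$, contrary to (I).

Let $G=(H-V+1)^{-1}$. It maps $L^2$ compactly into the space $\mathcal C$ of continuous antiperiodic functions with the supremum norm. We make $E$ stationary at fixed $t$ by solving

$$\begin{gathered}\psi=Gf,\qquad f=(1+\mu-V-g|\psi|^2)\psi+i\nu\varphi+i\kappa\chi,\\ \|\psi\|_2=1,\qquad \operatorname{Im}\langle\varphi,\psi\rangle=0,\qquad\operatorname{Im}\langle\chi,\psi\rangle=t,\end{gathered} \tag{8}$$

for $\psi\in\mathcal C$ and real $\mu,\nu,\kappa$.

At the critical point the linearization of (8) is Fredholm of index zero. An element of its kernel has $\mathcal Q(\delta)=0$. Then $\delta\in\ker h$ and $\varphi\operatorname{Re}\delta=0$, and the constraints force $\delta=0$. The variations of the multipliers vanish too. So (8) has a locally unique solution, analytic in $(t,\tau,\omega)$, and it is a strict local minimum at fixed $t$.

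Let $F$ be the energy of this solution. Then $\partial_tF=2\kappa$. Phase invariance gives $\nu\operatorname{Re}\langle\varphi,\psi\rangle+\kappa\operatorname{Re}\langle\chi,\psi\rangle=0$. Stationary states are therefore the zeros of $\kappa$. By parity, $F$ and $\mu$ are even under $(t,\omega)\to(-t,-\omega)$.

At $\tau=\omega=0$, expanding (8) gives $\psi=\varphi+it\chi+t^2w+O(t^3)$ and $\mu=\mu_c+\mu_2t^2+O(t^4)$, with $w$ solving (4). Equation (2) then yields $F=E_c+Bt^4+O(t^6)$. At the same parameters,

$$\partial_\tau F=\int V_1\varphi^2+At^2+O(t^4),\qquad \partial_\omega F=-2J=-2Pt+O(t^3).$$

Solving $\kappa=0$ for $\omega$ gives (5).

By Theorem 1(b) the ground states lie on this surface. Its points are local minima where $\partial\omega/\partial t>0$, and the loop ends at the folds $\partial\omega/\partial t=0$. Equations (6) and (7) follow. ∎

By (6), the slope of $\mu$ at a critical point is either infinite or continuous. It never has a finite nonzero jump. For the barrier of [2] it is infinite, as Appendix B shows.

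**Proposition 4.** *On the circle let $V=\lambda V_1$, with $V_1$ even, nonconstant and nonincreasing on $[0,\pi]$. At every critical height $\lambda>0$ one has $\mu_2<0$ and $A>0$. There is at most one critical height $\lambda_c$. There is exactly one if $V_1$ vanishes near $\pi$, as for a square barrier.*

***Rotating ring of finite width.*** We now use the full rotating-frame operator $-\Delta-2\Omega L_z$ in three dimensions. The ring is $r=1+\varepsilon y_1$, $z=\varepsilon y_2$, with $y\in\Sigma\subset\mathbb R^2$. The potential is $\varepsilon^{-2}U(y)+\lambda V_1(x)$, with $U$ and $V_1$ bounded.

Let $\zeta>0$ be the normalized ground state of $-\Delta_y+U$. Let $h_\perp$ be this operator minus its lowest eigenvalue, and let $\Pi=|\zeta\rangle\langle\zeta|$. The three-dimensional coupling is $\varepsilon^2\hat g$, with $\hat g=g/\int\zeta^4$.

Write the condensate as $\varepsilon^{-1}r^{-1/2}e^{ix/2}\psi$ and put $M=-i\partial_x$. Up to a constant, the energy is exactly

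$$\langle\psi,K\psi\rangle+\int\Big(\lambda V_1|\psi|^2+\frac{\hat g}{2r}|\psi|^4\Big)dx\,dy,\qquad K=\frac{h_\perp}{\varepsilon^2}+\frac{M^2}{r^2}-2\omega M+bM. \tag{9}$$

Here $2\omega=2\Omega-\langle r^{-2}\rangle$ and $b=r^{-2}-\langle r^{-2}\rangle$, with averages taken in $\zeta^2$. The Coriolis term $bM$ breaks parity at every $\Omega$.

**Theorem 5.** *Let $\lambda_c$ be a critical height of $\lambda V_1$ on the circle, with $A>0$.*

*(a) There is a fixed neighborhood of $(\lambda,\omega)=(\lambda_c,0)$ in which, for all small $\varepsilon$, the ground state of (9) is unique except on one curve. On that curve there are exactly two. The curve ends at a point $(\lambda_\varepsilon,\omega_\varepsilon)\to(\lambda_c,0)$. The jump of the angular momentum vanishes there as $(\lambda_\varepsilon-\lambda)^{1/2}$, and the hysteresis width as $(\lambda_\varepsilon-\lambda)^{3/2}$.*

*(b) Suppose that $\Sigma$ and $U$ are even in $y_1$, and set $\xi=h_\perp^{-1}(y_1\zeta)$. Then $\omega_\varepsilon=o(\varepsilon^3)$, and the ground state at the end point satisfies, uniformly,*

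$$\operatorname{Re}\psi\to\varphi(x)\zeta(y),\qquad\varepsilon^{-3}\operatorname{Im}\psi\to-2\varphi'(x)\xi(y). \tag{10}$$

*Fix one interior loop $y=\mathrm{const}$ with $y_1>0$ and one with $y_1<0$. There is $c>0$ such that, for small $\varepsilon$ and $0<\lambda_\varepsilon-\lambda<c\varepsilon^6$, both coexisting ground states have $\ell=1$ on the outer loop and $\ell=0$ on the inner loop.*

The proof compares three resolvents. Let $G_\varepsilon=(K+1)^{-1}$, and let $\tilde G_\varepsilon$ be the same with $bM$ omitted. Let $G_0=\Pi/p$, where $p=M^2-2\omega M+1$. Appendix C proves the following.

**Lemma 3.** *In operator norm from $L^2$ to $\mathcal C$, uniformly for complex $|\omega|<0.6$, both $G_\varepsilon$ and $\tilde G_\varepsilon$ tend to $G_0$. In case (b),*

$$\varepsilon^{-3}(G_\varepsilon-\tilde G_\varepsilon)\to T=\frac{2M}{p}\big(h_\perp^{-1}y_1\Pi+\Pi y_1h_\perp^{-1}\big),$$

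*where $h_\perp^{-1}$ is taken to vanish on $\zeta$.*

*Proof of Theorem 5.* (a) Trial states $\psi(x)\zeta(y)$ show that the minimum of (9) is at most the one-dimensional minimum plus $o(1)$. Ground states are therefore bounded in $H^1\subset L^6$, and their $\mu$ is bounded. They satisfy $\psi=G_\varepsilon f$ with $f$ bounded in $L^2$.

Since $G_0$ is compact, Lemma 3 gives uniform convergence along subsequences to some $\psi_0(x)\zeta(y)$. By lower semicontinuity, $\psi_0$ is a ground state on the circle. Near $(\lambda_c,0)$, all ground states are thus close to $\varphi\zeta$.

Now use (8) with $G_\varepsilon$, the coupling $\hat g/r$, and the modes $\varphi\zeta,\chi\zeta$. Regard the pair $\mathcal D=(G(\cdot),\hat g/r)$ as a parameter in a Banach space, with $G(\cdot)$ a bounded holomorphic function of $\omega$. At $\mathcal D_0=(G_0,\hat g)$ the system reduces to the one on the circle, and its linearization is invertible. The solution is therefore analytic in $(t,\lambda,\omega,\mathcal D)$.

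It also remains a local minimum at fixed $t$. To see this, add a large penalty for the three constraints to the second variation. It takes the form $K+1+\mathcal W$, with $\mathcal W$ bounded and norm-continuous in the parameters. Positivity of $1+G^{1/2}\mathcal WG^{1/2}$ persists under norm convergence.

Solve $\kappa=0$ as $\omega=\varpi(t,\lambda)$. By (5), in a neighborhood independent of $\varepsilon$,

$$\partial_\omega\kappa<0,\qquad\partial_t^3\varpi>0,\qquad\partial_\lambda\partial_t\varpi>0 .$$

At $\mathcal D_0$, the equations $\partial_t\varpi=\partial_t^2\varpi=0$ have a Jacobian in $(t,\lambda)$ proportional to $AB\ne0$. They define a unique point $(t_\varepsilon,\lambda_\varepsilon,\omega_\varepsilon)$, which depends analytically on $\mathcal D$.

For $\lambda\ge\lambda_\varepsilon$, the function $\varpi$ increases with $t$, so the ground state is unique. For $\lambda<\lambda_\varepsilon$ it is S-shaped. By Taylor's formula its folds are separated by an amount of order $(\lambda_\varepsilon-\lambda)^{1/2}$ in $t$ and $(\lambda_\varepsilon-\lambda)^{3/2}$ in $\omega$.

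Between the folds $F$ has two local minima. Their energy difference has opposite signs at the two folds. It is strictly monotone in $\omega$, because $\partial_t\partial_\omega F<0$. So it vanishes exactly once. The same inequality shows that the jump of $\langle M\rangle=-\frac12\partial_\omega F$ is of the order of the jump of $t$.

(b) The problem with $\tilde G_\varepsilon$ has exact parity. By uniqueness, its end point has $t=\omega=0$ and a real state, which tends to $\varphi\zeta$. By Lemma 3, passing from $\tilde G_\varepsilon$ to $G_\varepsilon$ changes each quantity by $\varepsilon^3$ times its derivative at $\mathcal D_0$ in the direction $T$, up to $o(\varepsilon^3)$.

We compute this derivative at fixed $(t,\lambda,\omega)$. At $\mathcal D_0$ the solution is $\psi_0(x)\zeta(y)$ and $f$ is even in $y_1$. Hence $Tf=2\xi M\psi_0$, which is odd in $y_1$. An odd variation of $\psi$ leaves the constraints unchanged to first order. It produces an odd variation of $f$, which $G_0$ annihilates. The linearized system is therefore solved by

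$$\delta\psi=2\xi M\psi_0,\qquad\delta\mu=\delta\nu=\delta\kappa=0 .$$

The end point does not move at order $\varepsilon^3$, and (10) follows.

On the half $y_1>0$ of $\Sigma$, the Dirichlet operator $h_\perp$ is strictly positive. The maximum principle shows that $\xi$ has the sign of $y_1$. Also, $\varphi$ has one simple zero per period. So the curve $x\mapsto(\varphi\zeta,-2\varphi'\xi)$ avoids the origin and turns by $\pi\operatorname{sgn}y_1$. Including the factor $e^{ix/2}$ gives $\ell=1$ on the outer loop and $\ell=0$ on the inner one.

On these loops the end-point state has modulus at least $c'\varepsilon^3$. The coexisting states differ from it uniformly by at most $C(\lambda_\varepsilon-\lambda)^{1/2}$, with $C$ independent of $\varepsilon$. For small $c$ they therefore have the same winding numbers. ∎

Different windings on the two loops force a vortex between them. By (10) it sits at the node of $\varphi$. Close to the end point, the first-order transition thus no longer separates states of different topology.

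***Current-phase relation.*** The relaxation also constrains the current on the circle. Let $\theta=2\pi\Omega\in(0,\pi)$ be the total phase around the ring. Let $E(\theta)$ be the minimum of (1), and $I=dE/d\theta$ the current in the frame of the barrier.

**Proposition 6.** *For every $V$ and $g$, the ratio $I/\sin\theta$ is nondecreasing and $I/\theta$ is nonincreasing. Hence $I'(0)\sin\theta\le I(\theta)\le I'(0)\,\theta$.*

*Proof.* Let $e_W(\theta)$ be the lowest eigenvalue of $H+W$. Completing a square gives $E\ge e_W-\int W^2/2g$ for all bounded real $W$. By the proof of Theorem 2(a), equality holds for $W=g\rho$.

The number $e_W$ is the smallest root of $D(e)=2\cos\theta$, where $D$ is Hill's discriminant [15]. This is an entire function of order $\frac12$ with only real zeros. By Laguerre's theorem it is convex and decreasing up to the first zero of $D'$, and so on the first band. Thus $e_W$ is convex in $\cos\theta$, and so is the supremum $E$. This is the first claim.

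The ground state is a Bloch wave with nonreal multiplier, so it has no zero. Minimizing over its phase, as in [16], gives

$$E(\theta)=\min_{\rho>0}\Big\{\int\Big[(\sqrt\rho\,')^2+V\rho+\frac g2\rho^2\Big]+\theta^2\Big/\!\int\rho^{-1}\Big\},$$

with $\rho$ normalized. This is concave in $\theta^2$, which is the second claim. ∎

***Comparison with an exact solution.*** Take $V=\lambda\cos x$, $\varphi=\pi^{-1/2}\sin(x/2)$ and $\chi=-\pi^{-1/2}\cos(x/2)$. The state $\sqrt{1-t^2}\,\varphi+it\chi$ makes $V+g|\psi|^2$ constant when $\lambda=\lambda_c(1-2t^2)$, with $\lambda_c=g/2\pi$. This is the known threshold [5].

Pairing (4) with $w$ gives $B=\frac g2\int\sigma(\chi^2-\varphi^2)=\lambda_cA$. Equation (5) then predicts $t^2\simeq(\lambda_c-\lambda)/2\lambda_c$, in agreement with the exact state.

***Conclusions.*** The transition found in [2] occurs for every single barrier and cross-section, and it is always continuous. Under (H) we have counted the ground states and obtained the critical laws with their amplitudes. In a thin rotating three-dimensional ring the critical point survives without the symmetry, and it is no longer topological.

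Our results are within Gross–Pitaevskii theory. We have not classified metastable states disconnected from the ground-state branch. Uniqueness of the critical height is proved only under the hypotheses of Proposition 4. The Coriolis force is treated only for thin rings, so Theorem 5 does not cover the wide ring of [1].

***Appendix A: proof of Lemma 2.*** The function $f=e^{-i\omega x}\psi$ solves a real equation and has Bloch multiplier $e^{2i\beta}$, where $\beta=\pi/2-\pi\omega$. By conjugation we may take $0\le\beta\le\pi/2$. For $\beta=0$ the lowest eigenvalue is simple by positivity.

On the circle, a nonreal multiplier admits only one independent solution. For $\beta=\pi/2$ there are at most two. If there are two, their Wronskian is a nonzero constant and each real eigenfunction has exactly one zero per period [15]. This gives all the claims.

Now let $V$ be even. Each eigenspace is the complexification of the real space of its elements with $f(-x,y)=\overline{f(x,y)}$. For the lowest eigenvalue, these minimize the quadratic form on the half ring $0<x<\pi$, subject to $f\in\mathbb R$ at $x=0$ and $f\in e^{i\beta}\mathbb R$ at $x=\pi$.

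Let $0<\beta<\pi/2$. Define a $\pi$-periodic function $k$ by $k(\alpha)=\alpha$ on $[0,\beta]$, decreasing linearly to $0$ on $[\beta,\pi]$. The map $\Phi(se^{i\alpha})=se^{ik(\alpha)}$ is 1-Lipschitz and preserves the modulus and both boundary conditions. So if $f$ is a minimizer, so is $\Phi(f)$.

Write $\Phi(f)=a_1+a_2e^{i\beta}$, where $a_1,a_2\ge0$ solve the real equation. Neither vanishes identically. Otherwise the eigenfunction would be a constant times a real function, which is incompatible with a nonreal multiplier. By the strong maximum principle both are positive inside the half ring.

Hence $f$ is nowhere real there. Evaluating $\operatorname{Im}f$ at one interior point is thus injective on the real space of minimizers. That space has dimension one.

For $\beta=\pi/2$ the problem splits into an even and an odd sector. Each has a simple ground state, $u$ and $v$ respectively, positive on the half ring. Here $u$ vanishes at $x=\pm\pi$ and $v$ vanishes at $x=0$. As $x$ runs from $-\pi$ to $\pi$, the function $u+iv$ crosses the fourth and first quadrants without vanishing.

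If the two eigenvalues agree, the field $u\nabla v-v\nabla u$ is divergence free. Its flux through $x=0$ is $\int u\,\partial_nv>0$ by Hopf's lemma, and $J$ is $2\pi$ times this flux. A real change of basis preserves the claims. ∎

***Appendix B: proof of Proposition 4.*** By uniqueness, $|\varphi|$ is even, and it vanishes somewhere in $[0,\pi]$. Replace it there by its increasing rearrangement, extended as an odd antiperiodic function. This does not raise the energy. By uniqueness again, $\varphi$ is odd and may be taken nondecreasing on $[0,\pi]$.

Then $\chi$ is even and may be taken positive on $[0,\pi)$, with $\chi(\pi)=0$. The ratio $q=\chi/\varphi$ is positive on $(0,\pi)$, and $\varphi^2q'$ is a negative constant.

*Sign of $\mu_2$.* Let $\eta$ solve $(h+2g\varphi^2)\eta=\varphi$. It is odd, and $\int\varphi\eta>0$. The function $Y=\varphi\eta'-\eta\varphi'$ vanishes at $0$ and $\pi$, and

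$$Y'=\varphi^2(2g\varphi\eta-1),\qquad(\eta/\varphi)'=Y/\varphi^2 .$$

Suppose that $Y>0$ on an interval and vanishes at its ends. There $Y'/\varphi^4=2g\eta/\varphi-1/\varphi^2$ is strictly increasing. But $Y'$ must be positive at some point of the interval and negative at a later one. Hence $Y\le0$. Near $0$ we have $Y<0$ and $Y=O(x^3)$.

Pair (4) with $\eta$ and use $\int\varphi w=-\frac12$. This gives

$$\mu_2\int\varphi\eta=\frac12\int\chi^2(2g\varphi\eta-1)=\int_0^\pi q^2Y'=-2\int_0^\pi qq'Y<0 .$$

*Sign of $A$.* The function $w$ is odd. Put $s=\sigma/\varphi^2=q^2+2w/\varphi$. By (4),

$$(\varphi^2s')'=2\varphi^2q'^2+2g\varphi^4s-2\mu_2\varphi^2,$$

which is positive wherever $s\ge0$. Also $s'(\pi)=0$. If $s\ge0$ and $s'\ge0$ at an interior point, then $s'$ would be positive from there up to and including $\pi$. So $s'<0$ at every interior point where $s\ge0$.

Since $s\to+\infty$ at $0$ and $\int\sigma=0$, the function $\sigma$ changes sign exactly once in $(0,\pi)$. The change is from positive to negative, at some point $x_0$. Therefore $A=\int(V_1-V_1(x_0))\sigma>0$.

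By Theorem 3, every critical height has the broken phase just below it and the symmetric phase just above it. All boundary points are critical, so there is at most one. Existence follows from Theorem 1(c). ∎

***Appendix C: proof of Lemma 3.*** The resolvents are diagonal in $M\in\mathbb Z+\frac12$. For fixed $M$, write $\|\cdot\|$ for the operator norm on $L^2(\Sigma)$, and $\|\cdot\|_*$ for the norm from $L^2(\Sigma)$ to $C(\bar\Sigma)$. By Cauchy–Schwarz, the full operator norm is bounded by a constant times the $\ell^2$ norm over $M$ of $\|\cdot\|_*$. For $|\omega|<0.6$ we have $\operatorname{Re}p\ge M^2/2$.

Let $S=(\varepsilon^{-2}h_\perp+p)^{-1}=\Pi/p+S'$ and $k=\min(\varepsilon,1/|M|)$. The gap of $h_\perp$ gives $\|S'\|\le Ck^2$, and also $\|h_\perp S'\|\le\varepsilon^2$. Elliptic regularity and Agmon's inequality $\|u\|_\infty^2\le C\|u\|_2\|u\|_{H^2}$ then give $\|S'\|_*\le C\varepsilon k$.

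The difference $N=G_\varepsilon^{-1}-S^{-1}$ is multiplication by a function of size $O(\varepsilon M^2)$. Hence $G_\varepsilon=S(1+O(\varepsilon))$ uniformly in $M$, and likewise for $\tilde G_\varepsilon$. It follows that

$$\|G_\varepsilon-G_0\|_*+\|\tilde G_\varepsilon-G_0\|_*\le C\varepsilon/|M| .$$

This is square summable, which proves the first claim.

For the second claim, write

$$G_\varepsilon-\tilde G_\varepsilon=-MG_\varepsilon b\tilde G_\varepsilon=-M(1-G_\varepsilon N)\,SbS\,(1+O(\varepsilon)).$$

Because $\Pi b\Pi=0$,

$$SbS=p^{-1}(\Pi bS'+S'b\Pi)+S'bS' .$$

With $b=O(\varepsilon)$, this gives $\|SbS\|\le C\varepsilon k^2/M^2$ and $\|SbS\|_*\le C\varepsilon^3/M^2$. Moreover $\|G_\varepsilon N\|_*\le C\varepsilon(1+\varepsilon|M|)$ and $(1+\varepsilon|M|)k^2\le2\varepsilon^2$. So $\|G_\varepsilon N\,SbS\|_*\le C\varepsilon^4/M^2$, and

$$\varepsilon^{-3}\|G_\varepsilon-\tilde G_\varepsilon\|_*\le C/|M| .$$

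For fixed $M$ we have $\varepsilon^{-2}S'\to h_\perp^{-1}$ and, in case (b), $b/\varepsilon\to-2y_1$. Dominated convergence in $\ell^2$ gives the limit $T$. ∎
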